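# Exact solution of the double-δ function Bose gas at arbitrary couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** The 1d Bose gas with δ, derivative-δ and double-δ potentials is defined as a zero-range limit and solved for any number of particles, with no relation imposed among its four couplings. Away from two-body resonances it is proved to be impenetrable. At the lowest resonance it becomes, after an arbitrarily narrow average over the couplings, a derivative-δ gas, whose Hamiltonian is shown to be essentially self-adjoint at every coupling. The three-body term drops out in both cases. This extends and corrects the known equivalence with the δ anyon gas.

PACS numbers: 05.30.Jp, 05.30.Pr, 02.30.Ik, 03.65.Db

Bosons coupled to their own density through a vector potential were proposed by Rabello [1] as a model of 1d anyons, and such gases are now made in the laboratory [2]. Their Hamiltonian contains a derivative-δ interaction and two double-δ terms, namely a squared δ function and a three-body potential. Kundu [3] argued by a formal gauge transformation that, for one special choice of the double-δ couplings, the model is a δ anyon gas, which he solved by the Bethe ansatz. That anyon gas has been much studied [4], but the bosonic problem has remained unsettled. Aglietti *et al.* [5] found that two particles become impenetrable when the squared δ function is regularized. Sen [6] noted this hard-core interpretation, but set both double-δ terms to zero. Bonkhoff *et al.* [7] obtained terms of the same form from a gradient expansion of lattice anyons, and studied them numerically and by bosonization. Rigorous zero-range limits are known for $N$ particles with δ potentials alone [8], and for a single coordinate with potentials as singular as the squared δ function [9].

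Here we determine the $N$-body limit with all terms present and all couplings independent. It is always solvable by the Bethe ansatz, apart from a discrete family of higher resonances which we do not treat. The main obstacle is that in general the energy has no lower bound, so that even the existence of the limiting dynamics needs a proof.

Let $\rho$ be bounded, even, nonincreasing in $|x|$, positive for $|x|<1$ and zero for $|x|>1$, with $\int\rho=1$. Put $\delta_\varepsilon(x)=\rho(x/\varepsilon)/\varepsilon$, $x_{jk}=x_j-x_k$, $\delta_{jk}=\delta_\varepsilon(x_{jk})$, $p_j=-i\partial_j$ and $P_{jk}=p_j+p_k$. For $N\ge2$ bosons on the line consider

$$
H_\varepsilon=-\Delta+\sum_{j\ne k}\Big[\Big(c-\frac{\mu}{\varepsilon}-\kappa P_{jk}\Big)\delta_{jk}+\gamma_2\,\delta_{jk}^2\Big]+\gamma_1W,\qquad W=\sum_{j,k,l\ \rm distinct}\delta_{jk}\delta_{jl}. \tag{1}
$$

All couplings are real. The interaction is symmetric and of first order with bounded coefficients, so $H_\varepsilon$ is self-adjoint on the domain of $\Delta$. For $\mu=0$ this is the model of [3] with its δ functions smeared, and the case treated there is $\gamma_1=\gamma_2=\kappa^2$. The parameter $\mu$ allows a divergent counterterm in $c$, as arises in [7].

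The most singular two-body terms add up to $V=\sum_{j\ne k}\varepsilon^{-2}v(x_{jk}/\varepsilon)$, with $v=\gamma_2\rho^2-\mu\rho$. Let $\phi\neq0$ be an even solution of

$$
\phi''=v\phi . \tag{2}
$$

We call the model *resonant* if $\phi'(1)=0$. For given $\gamma_2$ this happens at the Neumann eigenvalues $\mu_0<\mu_1<\dots$ of the Sturm–Liouville problem (2) on $[0,1]$. At $\mu=\mu_0$ we normalize $\phi=1$ for $|x|\ge1$, and then $\phi>0$ everywhere.

Two solvable models will appear as limits. We identify a symmetric function with its restriction to the sector $\Omega=\{x_1<\dots<x_N\}$. The first model is the impenetrable gas $H_\infty$, the Dirichlet Laplacian in $\Omega$, which is equivalent to free fermions [10]. The second is the gas with δ and derivative-δ interactions [6,11], given by the form $h=T+U$, where

$$
T(a,b)=\int\nabla\bar a\cdot\nabla b,\qquad U(a,b)=\sum_{j\ne k}\int\delta(x_{jk})\,\bar a\,(g-\lambda P_{jk})\,b . \tag{3}
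$$

Here $a,b$ lie in the first Sobolev space $\mathcal H^1$ of symmetric functions, with norm $\|\cdot\|_1$. Apply the inequality $\sup|y|^2\le\|y\|\,\|y'\|$ in the relative coordinate $r$ of a pair, at fixed $P_{jk}$. Since $p_j^2+p_k^2=\frac12P_{jk}^2-2\partial_r^2$, it gives

$$
\pm\sum_{j\ne k}\delta_{jk}P_{jk}\le (N-1)(-\Delta),\qquad \sum_{j\ne k}\delta_{jk}\le\eta(-\Delta)+C_\eta\quad(\eta>0), \tag{4}
$$

uniformly in $\varepsilon$ and also for exact δ functions. Thus $h$ is a bounded Hermitian form on $\mathcal H^1$. It defines a symmetric operator $H^0$, with $H^0u=f$ whenever $u\in\mathcal H^1$, $f\in L^2$ and $h(a,u)=\langle a,f\rangle$ for all $a\in\mathcal H^1$. For $N\arctan|\lambda|>\pi/2$ there are bound clusters of arbitrarily negative energy [6], and the usual theory of semibounded forms does not apply.

We shall prove the following three statements for every $N$.

**(A)** *If the model is not resonant, then for all $c,\kappa,\gamma_1$ the resolvent and the propagator of $H_\varepsilon$ converge strongly to those of $H_\infty$.*

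**(B)** *For all real $g,\lambda$ the operator $H^0$ is essentially self-adjoint. Its closure $H_{g,\lambda}$ conserves every symmetric polynomial $I$ of the momenta, in the sense that for $f\in C_c^\infty(\Omega)$ and nonreal $z$*

$$
I(p)\,(H_{g,\lambda}-z)^{-1}f=(H_{g,\lambda}-z)^{-1}I(p)f\quad\text{in }\Omega . \tag{5}
$$

**(C)** *Let $\gamma_2$ and $\xi=(c,\kappa,\gamma_1)$ be arbitrary, let $\mu=\mu_0$, and put $H=H_{g,\lambda}$ with*

$$
g=Zc,\qquad\lambda=Z\kappa,\qquad Z=\int\rho\,\phi^2 . \tag{6}
$$

*Let ${\rm Av}_\ell$ be the average over the couplings $\xi'=(c',\kappa',\gamma_1')$ of $H_\varepsilon$ in the ball $|\xi'-\xi|<\ell$. Then for every state $f$ and nonreal $z$*

$$
\lim_{\ell\to0}\ \limsup_{\varepsilon\to0}\ {\rm Av}_\ell\,\big\|(H_\varepsilon-z)^{-1}f-(H-z)^{-1}f\big\|^2=0, \tag{7}
$$

*and the same holds for the propagators. There are couplings $\xi_\varepsilon\to\xi$ along which strong convergence holds without an average. If $v\equiv0$, $\gamma_1\ge0$ and $(N-1)|\kappa|<1$, one may take $\xi_\varepsilon=\xi$.*

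The condition $v\equiv0$ holds for every $\gamma_2$ with the box profile $\rho=\frac12$, for which $\mu_0=\gamma_2/2$ and $Z=1$. The alternative between resonance and no resonance, and the weight $\phi^2$ in (6), are known for a single coordinate [9].

We first prove (A). Normalize $\phi'(1)=1$ and set $\phi_\varepsilon(x)=\varepsilon\phi(x/\varepsilon)$. For $|x|\ge\varepsilon$ this equals $|x|$ plus a constant of order $\varepsilon$, and both $\phi_\varepsilon'$ and $\delta_\varepsilon\phi_\varepsilon$ are uniformly bounded. With $q$ a symmetric polynomial times $e^{-|x|^2/2}$, define

$$
u=q\prod_{j<k}|x_{jk}|,\qquad u_\varepsilon=q\prod_{j<k}\phi_\varepsilon(x_{jk}). \tag{8}
$$

In $\Omega$ the functions $u$ are the finite combinations of Slater determinants of Hermite functions, so they form a core for $H_\infty$.

In $H_\varepsilon u_\varepsilon$ the terms containing $\phi_\varepsilon''$ cancel $Vu_\varepsilon$ by (2). In each remaining term every $\delta_{jk}$ is multiplied by its own undifferentiated factor $\phi_\varepsilon(x_{jk})$. Indeed, $P_{jk}$ commutes with that factor, and the two δ functions in a term of $W$ belong to different pairs. Hence $H_\varepsilon u_\varepsilon$ is bounded by a fixed polynomial times a Gaussian, and in $\Omega$ it tends pointwise to $-\Delta u$. Dominated convergence gives $u_\varepsilon\to u$ and $H_\varepsilon u_\varepsilon\to H_\infty u$ in $L^2$. Therefore $(H_\varepsilon-z)^{-1}(H_\infty-z)u\to u$. The vectors $(H_\infty-z)u$ are dense, so the resolvents converge strongly, and by Trotter's theorem so do the propagators.

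For the resonant case we need the Bethe solution of (3), which is known [6,11] and which we write in Gaudin's operator form [12]. Let $u$ be smooth up to the boundary of $\Omega$. Integration by parts shows that $h(a,u)$ reduces to the integral of $-\bar a\Delta u$ over the sectors provided

$$
(\partial_{j+1}-\partial_j)u=(g-\lambda P_{j,j+1})u\quad\text{at }x_j=x_{j+1}. \tag{9}
$$

For any smooth antisymmetric $\chi$, and even for complex $g,\lambda$, these conditions are solved in $\Omega$ by

$$
u=\mathcal B\chi,\qquad \mathcal B=\prod_{j<k}D_{jk},\qquad D_{jk}=\partial_k-\partial_j+g-\lambda P_{jk}. \tag{10}
$$

The reason is that (9) reads $D_{j+1,j}\mathcal B\chi=0$, and $D_{j+1,j}\mathcal B$ is symmetric under $j\leftrightarrow j+1$. The choice $\chi=\det(e^{ik_jx_l})$ gives the Bethe function of energy $\sum k_j^2$, with two-particle amplitude

$$
S(k_1,k_2)=\frac{k_1-k_2-i\,[\,g-\lambda(k_1+k_2)]}{k_1-k_2+i\,[\,g-\lambda(k_1+k_2)]}. \tag{11}
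$$

Once (B) is proved, it follows that $e^{-itH_{g,\lambda}}\mathcal B\chi=\mathcal Be^{it\Delta}\chi$ for all antisymmetric Schwartz functions $\chi$.

To prove (B) we establish (5) at imaginary couplings, continue it analytically, and use it as an a priori estimate. For ${\rm Im}\,s<0<{\rm Im}\,z$ the form $Q=sT+U-z$ satisfies

$$
-{\rm Im}\,Q(u,u)=|{\rm Im}\,s|\,\|\nabla u\|^2+{\rm Im}\,z\,\|u\|^2 . \tag{12}
$$

By the Lax–Milgram theorem the equation $Q(a,u)=\langle a,f\rangle$, for all $a$, has a unique solution $u=G(s,z)f\in\mathcal H^1$. It is holomorphic in $s$ and $z$, and $\|u\|\le\|f\|/{\rm Im}\,z$.

Take first $s=-i\sigma$ and $z=i\sigma M^2$, with $\sigma>|\lambda|$ and $M>0$. Then $Q=s(T+U/s+M^2)$, so we use (9) and (10) with couplings $g/s$ and $\lambda/s$. Writing $\alpha=\lambda/\sigma\in(-1,1)$ and $e_j$ for the coordinate vectors, we have

$$
D_{jk}=d_{jk}\cdot\nabla+\frac{ig}{\sigma},\qquad d_{jk}=(1-\alpha)e_k-(1+\alpha)e_j .
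$$

For $g=0$ this boundary problem is that of the obliquely reflected Brownian motions solved by Sasamoto and Spohn [13]. The support argument below is modeled on the completeness proofs for the repulsive δ Bose gas [12,14].

The operator $D_{jk}$ is inverted by

$$
(E_{jk}f)(x)=\int_0^\infty e^{-igt/\sigma}f(x-t\,d_{jk})\,dt .
$$

Extend $f\in C_c^\infty(\Omega)$ by zero and put $\chi_0=\prod_{j<k}E_{jk}f$. For large $\Lambda$ the linear function $\sum_j\Lambda^jx_j$ is positive on every $d_{jk}$ with $j<k$. All integration variables are therefore $O(1+|x|)$, and $\chi_0$ is smooth with polynomially bounded derivatives. Let $\chi(x)=\sum_\pi{\rm sgn}\,\pi\;\chi_0(x')$, where $x_j'=x_{\pi(j)}$. We claim that

$$
\mathcal B\chi=f\quad\text{in }\Omega . \tag{13}
$$

The identity permutation contributes $f$. For another $\pi$ and $x\in\Omega$, call a pair $j<k$ *inverted* if $x'_j>x'_k$. In the variables $x'$ the operator $\mathcal B$ contains $D_{jk}$ for each pair that is not inverted, and this cancels $E_{jk}$. What remains is a differential operator applied to $\prod_{\rm inv}E_{jk}f$. It vanishes unless

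$$
x'=y+\sum_{\rm inv}t_{jk}d_{jk},\qquad y\in\Omega,\quad t_{jk}\ge0 .
$$

Each $d_{jk}$ lowers the coordinate $j$ and raises the coordinate $k$. Let $n$ be the largest index occurring in an inverted pair, and let $x'_m$ be the largest of $x'_1,\dots,x'_n$. Then $m<n$ and $x'_m>x'_n$. The index $n$ is never the first member of an inverted pair, and $m$ is never the second. Hence $x'_m\le y_m<y_n\le x'_n$, a contradiction. This proves (13).

It follows that

$$
\tilde u=s^{-1}\mathcal B\,(M^2-\Delta)^{-1}\chi \tag{14}
$$

obeys the boundary conditions and solves $s(M^2-\Delta)\tilde u=f$ in $\Omega$. It is polynomially bounded together with its derivatives. To see that it lies in $\mathcal H^1$, put $\omega=e^{-\nu\sqrt{1+|x|^2}}$ and test the equation with $\omega^2\tilde u$. Since $|\nabla\ln\omega|\le\nu$, the bounds (4) give

$$
Q(\omega\tilde u,\omega\tilde u)=\langle\omega\tilde u,\omega f\rangle+O(\nu)\,\|\omega\tilde u\|_1^2 .
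$$

By (12), $\|\omega\tilde u\|_1$ stays bounded as $\nu\to0$. Thus $\tilde u\in\mathcal H^1$, and $\tilde u=G(s,z)f$ by uniqueness. Every step leading from $f$ to (14) commutes with a symmetric polynomial $I(p)$, so

$$
I(p)\,G(s,z)f=G(s,z)\,I(p)f\quad\text{in }\Omega . \tag{15}
$$

Paired with a test function in $\Omega$, both sides are holomorphic in $s$ and $z$, and they agree on a product of two half-lines. Hence (15) holds for all ${\rm Im}\,s<0<{\rm Im}\,z$.

We next show that these conserved quantities control the gradient. This is a coercive estimate of the Aronszajn–Smith type [15], which here has a short direct proof. Fix $d\in\Omega$, and let $D=d\cdot\nabla$ and $n=N!$. The product $\prod_\pi\big(D-(\pi d)\cdot\nabla\big)$ vanishes, because one of its factors does. Expanding it gives $D^n+\sum_{m=1}^nD^{n-m}I_m(p)=0$ with symmetric polynomials $I_m$. For $u=G(s,z)f$ and $u_m=G(s,z)I_m(p)f$, equation (15) then yields

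$$
D^nu=-\sum_{m=1}^nD^{n-m}u_m\quad\text{in }\Omega .
$$

Since $\Omega+td\subset\Omega$ for $t\ge0$, the operator $(Jy)(x)=\int_0^\infty e^{-t}y(x+td)\,dt$ is a contraction on $L^2(\Omega)$, and $DJ=J-1$. As an average of translations, $J$ preserves the last relation. Applying it $n-1$ times gives

$$
D(J-1)^{n-1}u=-\sum_{m=1}^n(J-1)^{n-m}J^{m-1}u_m .
$$

The left side is $(-1)^{n-1}Du$ plus a polynomial in $J$ applied to $u$. Therefore $\|Du\|\le C(\|u\|+\sum_m\|u_m\|)$. Choosing $N$ independent vectors $d$, we obtain

$$
\|G(s,z)f\|_1\le C_f/{\rm Im}\,z , \tag{16}
$$

with $C_f$ independent of $s$.

Now let $s\to1$. By (16) there is a weak limit point $u\in\mathcal H^1$, and it satisfies $(H^0-z)u=f$. So $H^0-z$ has dense range for ${\rm Im}\,z>0$. Complex conjugation, which only reverses $\lambda$, gives the same for ${\rm Im}\,z<0$. Hence $H^0$ is essentially self-adjoint, and (15) passes to the limit (5). This completes (B).

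We turn to (C). Constants below do not depend on $\varepsilon$ or $\ell$. The function $F=\prod_{j<k}\phi(x_{jk}/\varepsilon)$ lies between two positive constants and tends to 1 almost everywhere. By (2), $\Delta F=(V+Y)F$, where $Y$ is obtained from $W$ on replacing $\rho$ by $\phi'/\phi$. For $0\le x\le1$ we have $\phi'(x)=-\int_x^1v\phi$. Since $|v|\le C\rho$ and $\rho$ is nonincreasing there, $|\phi'/\phi|\le\beta\rho$ for some $\beta$. Consequently

$$
\langle Fa,(-\Delta+V)Fb\rangle=\int F^2\big(\nabla\bar a\cdot\nabla b-Y\bar ab\big),\qquad |Y|\le\beta^2W . \tag{17}
$$

Let $b$ be symmetric, smooth and compactly supported, and let it vanish near the points where two different hyperplanes $x_{jk}=0$ meet. Such functions are dense in $\mathcal H^1$. The excluded set has codimension two, so a logarithmic cutoff between distances $\eta^2$ and $\eta$ from it has Dirichlet integral $O(1/|\ln\eta|)$ on bounded sets.

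For small $\varepsilon$ at most one pair is in range at any point of the support of $b$. There $W=Y=0$, and on the support of $\delta_{jk}b$ we have $F=\phi(x_{jk}/\varepsilon)$, which commutes with $P_{jk}$. For all $a\in\mathcal H^1$ this gives

$$
\begin{aligned}
\langle Fa,(H_\varepsilon(\xi')-z)Fb\rangle&=\int F^2(\nabla\bar a\cdot\nabla b-z\bar ab)+\sum_{j\ne k}\int\delta_{jk}\,\phi(x_{jk}/\varepsilon)^2\,\bar a\,(c'-\kappa'P_{jk})b\\
&=h'(a,b)-z\langle a,b\rangle+O(\varepsilon^{1/2})\,\|a\|_1 ,
\end{aligned} \tag{18}
$$

where $h'$ has the couplings $Zc'$, $Z\kappa'$ and the error constant depends on $b$. In the last step we used three facts: $F\ne1$ only on a volume $O(\varepsilon)$ of the support of $b$; the weight $\delta_{jk}\phi^2$ has integral $Z$; and the traces of $a$ at $x_{jk}=r$ and $x_{jk}=0$ differ by at most $C|r|^{1/2}\|a\|_1$ in $L^2$.

Take $u$ in the domain of $H^0$, put $f=(H-z)u$, and define $\|r\|_*=\sup_a|\langle Fa,r\rangle|/\|a\|_1$. We can write

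$$
(H_\varepsilon(\xi')-z)Fb-f=r_0+(c'-c)\,r_1+(\kappa'-\kappa)\,r_2 , \tag{19}
$$

with $r_0,r_1,r_2$ independent of $\xi'$. From (18), (4) and $\|(F-1)f\|\to0$ we get

$$
\limsup_{\varepsilon\to0}\|r_0\|_*\le C\|b-u\|_1,\qquad\limsup_{\varepsilon\to0}\|r_{1,2}\|_*\le C\|b\|_1 , \tag{20}
$$

where $C$ does not depend on $b$.

Suppose that $v\equiv0$, $\gamma_1\ge0$ and $(N-1)|\kappa|<1$. Then $F=1$, and (4) gives $H_\varepsilon+C\ge\theta(1-\Delta)$ with $\theta>0$. Hence $\|(H_\varepsilon-z)^{-1}r\|\le C\|r\|_*$. Apply the resolvent to (19) at $\xi'=\xi$, let $\varepsilon\to0$, and then let $b\to u$. This gives $(H_\varepsilon-z)^{-1}f\to u$ without an average.

For general couplings we replace the lower bound by spectral averaging, a device from the theory of random operators [16]. Choose $\Gamma>\max(\beta^2,\gamma_1)$, and set $\xi_*=(0,0,\Gamma)$ and $A=H_\varepsilon(\xi_*)+1$. By (17), $\langle Fa,AFa\rangle\ge(\min F)^2\|a\|_1^2$, so that $\|A^{-1/2}r\|\le C\|r\|_*$. Along a ray $\xi'=\xi_*+e/s$, with $|e|=1$ and $s>0$, we have

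$$
H_\varepsilon(\xi')+1=s^{-1}(sA+K),
$$

where $K$ is symmetric, of first order, and independent of $s$.

The operator $L=A^{-1/2}(K-i)A^{-1/2}$ is bounded, and ${\rm Im}\,L\le0$. With $y=A^{-1/2}r$, the function $w(s)={\rm Im}\langle y,(s+L)^{-1}y\rangle$ is therefore harmonic and nonnegative for ${\rm Im}\,s<0$, and $w(-i\tau)\le\|y\|^2/\tau$. For real $s>0$ the operator $sA+K$ is self-adjoint with form domain $\mathcal H^1$, so $s+L$ is still invertible. Thus $w$ extends continuously to these points, with the value $\|(sA+K-i)^{-1}r\|^2$. The Poisson representation of a nonnegative harmonic function gives

$$
\int_0^\infty\frac{\tau^2\,w(s)}{s^2+\tau^2}\,ds\le\pi\tau\,w(-i\tau)\le\pi\|y\|^2 .
$$

Letting $\tau\to\infty$ we find

$$
\int_0^\infty\|(sA+K-i)^{-1}r\|^2\,ds\le C\|r\|_*^2 . \tag{21}
$$

On a small ball around $\xi$ the variable $s$ stays in a compact subset of $(0,\infty)$. There the spectral theorem gives $\|(H_\varepsilon(\xi')-z)^{-1}r\|\le C\|(sA+K-i)^{-1}r\|$. The ball has volume proportional to $\ell^3$ and subtends a solid angle $O(\ell^2)$ at $\xi_*$. Integrating (21) over this angle yields

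$$
{\rm Av}_\ell\,\|(H_\varepsilon-z)^{-1}r\|^2\le C\ell^{-1}\|r\|_*^2 .
$$

We apply this to each term of (19), use (20), and let $b\to u$ at fixed $\ell$. The result is

$$
\limsup_{\varepsilon\to0}\,{\rm Av}_\ell\,\|(H_\varepsilon-z)^{-1}f-u\|^2\le C\,\ell\,\|u\|_1^2 . \tag{22}
$$

By (B) these vectors $f$ are dense, and the resolvents are uniformly bounded, so (7) follows.

For the propagators write $R=(H-z)^{-1}$, $R_\varepsilon=(H_\varepsilon-z)^{-1}$ and $X=R-R_\varepsilon$. The time derivative of $e^{itH_\varepsilon}R_\varepsilon e^{-itH}Rf$ is $ie^{itH_\varepsilon}Xe^{-itH}f$. Hence

$$
\|(e^{-itH_\varepsilon}-e^{-itH})R^2f\|\le\|XRf\|+\|Xe^{-itH}Rf\|+\Big|\int_0^t\|Xe^{-it'H}f\|\,dt'\Big| .
$$

Each term vanishes in the limit (7), the last by Fatou's lemma and dominated convergence, and the vectors $R^2f$ are dense.

Finally, sum the squared errors in (7) with weights $2^{-n}$ over a dense sequence of unit vectors $f_n$. The average of this sum tends to zero if $\ell\to0$ slowly enough with $\varepsilon$. We take for $\xi_\varepsilon$ a point of the ball at which the sum does not exceed its average. This completes (C).

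We can now settle the relation to anyons. Multiplication by $\exp\big(-\frac{i\kappa}{2}\sum_{j<k}{\rm sgn}\,x_{jk}\big)$ maps symmetric functions unitarily onto anyonic ones [3], and changes neither (9) nor (11). It takes $H_\infty$ to impenetrable anyons, and $H_{g,\lambda}$ to anyons with δ and derivative-δ potentials [17]. The δ anyon gas of [3] is the image of $H_{g,0}$, with $g\propto c/\cos(\kappa/2)$.

Let $\gamma_1=\gamma_2=\kappa^2\ne0$, as in [3]. Without a counterterm $v=\kappa^2\rho^2\ge0$, so the model is not resonant, and (A) gives $S=-1$ for every $c$ and every profile. The two-body conclusion of [5] therefore holds for all $N$, and the three-body term does not alter it. With the counterterm $\mu_0$ the gas is penetrable, but $\lambda=Z\kappa\ne0$, so its amplitude (11) depends on the total momentum of the pair. In neither case does the smeared model reproduce the finite coupling $c/\cos(\kappa/2)$.

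The δ anyon gas is recovered if the profile is afterwards allowed to degenerate. For $\gamma_2>0$ and $\mu=\mu_0$, the function $v$ changes sign on $[0,1]$ at most once, from positive to negative. Since $\phi'$ vanishes at both ends, $\phi'\ge0$ there, and so $\phi\le1$ and $Z\le1$. Let $\rho$ equal a small constant $\rho_1$ for $x_0<|x|<1$ and a constant $\rho_0$ for $|x|<x_0\le\frac12$. The trial function $\max(|x|-x_0,0)$ gives $\mu_0\le12/\rho_1+\gamma_2\rho_1$, while (2) gives

$$
\gamma_2\,\rho_0\int_{|x|<x_0}\rho\,\phi^2\le\gamma_2\int\rho^2\phi^2\le\mu_0Z\le\mu_0 .
$$

As $x_0\to0$ we have $\rho_0\to\infty$, and hence $\limsup Z\le2\rho_1$. Thus $Z$ can be made arbitrarily small. Taking $c=g/Z$ we get $\lambda\to0$ at fixed $g$, and by (4) $H_{g,\lambda}\to H_{g,0}$ in the norm resolvent sense. The δ anyon gas of any strength is therefore an iterated limit of renormalized double-δ Bose gases.

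Our results concern a fixed number of particles on the line, with the smearing (1). They do not cover lattice regularizations, or a three-body coupling tuned logarithmically with $\varepsilon$, which can leave a finite interaction [18]. They also leave out the higher resonances $\mu_1,\mu_2,\dots$, which without a counterterm occur only for a discrete set of negative $\gamma_2$. We have not shown that the average in (7) can be dropped at all fixed couplings, nor that the Bethe states with their bound clusters are complete.
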